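# A short proof of the nonlinear stability of source defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Beck, Nguyen, Sandstede and Zumbrun that spectrally stable time-periodic sources of reaction-diffusion systems are nonlinearly stable, including its pointwise Gaussian bounds. The Green's function of the source is not needed. While the perturbation is uniformly small, the spectral gap in a weighted space makes the core converge exponentially to a translate. Each far field is then a single wave train with a small phase jump and an exponentially decaying forcing, and an estimate for that problem returns the uniform smallness.

## 1 Introduction

A source is a time-periodic pattern whose core emits wave trains in both directions. A localized perturbation can displace the core in space and time, and this displacement then spreads through the emitted waves along two outgoing phase fronts. Beck, Nguyen, Sandstede and Zumbrun [5] established this picture with pointwise bounds. Our purpose is to derive their theorem by an elementary argument.

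### Wave trains and defects

In a frame moving with the defect, we consider
$$u_t=Du_{xx}+c_{\rm d}u_x+f(u),\qquad x\in\mathbb R,\quad u\in\mathbb R^n,\tag{1.1}$$
where $D$ is diagonal with positive entries. A wave train is a spatially periodic travelling wave. A defect $\bar u(x,t)$ is a time-periodic solution that approaches wave trains as $x\to\pm\infty$. It is a source if their group velocities in this frame satisfy $c_-<0<c_+$; see [15]. We write $d_\pm>0$ for the phase diffusion coefficients of the wave trains. Precise assumptions are given in §2.

### Main result

As in [5], set
$$e(x,t)=\operatorname{errfn}\Big(\frac{x-c_+t}{\sqrt{4d_+t}}\Big)-\operatorname{errfn}\Big(\frac{x-c_-t}{\sqrt{4d_-t}}\Big),\qquad \operatorname{errfn}(z)=\frac1{2\pi}\int_{-\infty}^z{\rm e}^{-s^2}\,ds,$$
$$\theta(x,t)=\sum_\pm(1+t)^{-1/2}\exp\Big(-\frac{(x-c_\pm t)^2}{M_0(1+t)}\Big).$$
The plateau of $e$ has height $e_*=-1/(2\sqrt\pi)$. We write $\mathcal D=(\partial_x,\partial_t)$.

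**Theorem 1.1.** *Let $f\in C^3$ and assume Hypotheses 2.1–2.3. For each $C_0>0$ there are $\varepsilon_0,C_1,M_0>0$ such that the following holds. If $u(\cdot,0)$ is continuous and*
$$\varepsilon:=\sup_x{\rm e}^{x^2/C_0}|u(x,0)-\bar u(x,0)|\le\varepsilon_0,$$
*then the solution $u$ of (1.1) is global, and there are smooth functions $\psi,\varphi$ such that, for $t\ge0$,*
$$|u(x+\psi(x,t),t+\varphi(x,t))-\bar u(x,t)|\le\varepsilon C_1\theta(x,t),\tag{1.2}$$
$$|\psi|+|\varphi|\le\varepsilon C_1,\qquad|\mathcal D\psi|+|\mathcal D\varphi|\le\varepsilon C_1\theta.\tag{1.3}$$
*Moreover, there are constants with $|\delta^\infty_\psi|+|\delta^\infty_\varphi|\le\varepsilon C_1$ such that, for $t>0$,*
$$|\psi-e\,\delta^\infty_\psi|+|\varphi-e\,\delta^\infty_\varphi|\le\varepsilon C_1(1+t)^{1/2}\theta.\tag{1.4}$$

This contains [5, Theorem 1.1]. There, $\varepsilon$ is the larger weighted $C^2$ norm, and (1.4) involves smooth functions $\delta_\psi(t),\delta_\varphi(t)$ that converge exponentially to $\delta_\psi^\infty,\delta_\varphi^\infty$. Here these functions can be taken constant.

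### Comparison with other results, and outline of the proof of Theorem 1.1

The proof in [5] builds on the model problems [3, 4] and rests on a pointwise expansion of the Green's function of the source. That expansion requires exponential dichotomies for an ill-posed spatial dynamical system, their meromorphic continuation through an embedded double eigenvalue, and resolvent kernel bounds at low and high frequency. Avery, Carter and de Rijk [1] recently treated a related problem for pushed pattern-forming fronts through a far-field/core decomposition of the resolvent, and point to sources as a further application.

We instead separate core and far field in the nonlinear equation. Suppose that $u-\bar u$ is uniformly small on a time interval.

1. In the norm with weight ${\rm e}^{-a|x|}$, the nonlinearity is a small linear perturbation, and there is a spectral gap. Hence $u$ approaches a translate of $\bar u$ exponentially in that norm (§4).
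2. To the right of the core, we extend $u$ to the whole line by the correspondingly translated wave train, and similarly on the left. By step 1, each extension solves (1.1) up to a forcing that decays exponentially in space and time (§7.1).
3. A wave train is stable under such a forcing and a small phase jump (§§5–6). This gives $u-\bar u=O(\varepsilon)$, which closes the argument.

The shifts $\psi,\varphi$ are then given by explicit formulas (§7.2). Time is never reparametrized in the differential equation. Apart from the hypotheses, we use only textbook parabolic regularity, spectral perturbation theory and Fourier analysis.

Several ingredients have precedents. The interplay of a uniform and a weighted norm appears in [14, 9, 2]. The ansatz and the choice of phase in §6 follow Johnson and Zumbrun [11]; see also [8]. Wave trains with phase jumps are studied in [16, 10, 13]. Proposition 5.1 is a variant of Jung's Green's function bound [12], proved with complex frequencies as in [18, 12]. Subtracting the limiting phase on each side is a device of Jung and Zumbrun [13]. Recovering derivatives from the semilinear equation is in the spirit of [6, 17], and a phase is constructed over successive unit time intervals in [7]. Our contribution is the reduction above, together with a brief treatment of the forced wave train.

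**Notation.** Constants $C$ do not depend on $\varepsilon$ or on the length of the time interval. We fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $p=(p_1,p_2)$, possibly depending on $(x,t)$, we write $g_p(x,t)=g(x-p_1,t-p_2)$. The symbol $*$ denotes convolution in space.

## 2 Hypotheses

We use the hypotheses of [5], with the wave-train spectrum described in Bloch form.

**Hypothesis 2.1.** *The solution $\bar u$ of (1.1) is $2\pi$-periodic in $t$. There are $k_\pm\ne0$ and nonconstant functions $U_\pm$ of period $2\pi/|k_\pm|$ such that $\bar u^\pm(x,t):=U_\pm(x-t/k_\pm)$ solve (1.1), and $\bar u-\bar u^\pm\to0$ uniformly in $t$ as $x\to\pm\infty$.*

On square-integrable functions of period $2\pi/|k_\pm|$, define
$$L^\pm_\xi=D(\partial_y+i\xi)^2+(c_{\rm d}+1/k_\pm)(\partial_y+i\xi)+f_u(U_\pm(y)).$$

**Hypothesis 2.2.** *For real $|\xi|\le|k_\pm|/2$, the spectrum of $L_\xi^\pm$ lies in $\operatorname{Re}\lambda<0$, except for an algebraically simple eigenvalue $0$ of $L_0^\pm$. This eigenvalue continues as*
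$$\lambda_\pm(\xi)=-i(c_\pm-1/k_\pm)\xi-d_\pm\xi^2+O(|\xi|^3),\qquad c_-<0<c_+,\quad d_\pm>0.$$

Thus $c_\pm$ are the group velocities in the frame of (1.1), as in [5, Lemma 2.3]. Let $L^2_a$ be the space with norm $\|w\|_a=\|{\rm e}^{-a|x|}w\|_{L^2}$. Let $\Phi$ be the time-$2\pi$ map of the linearization of (1.1) about $\bar u$.

**Hypothesis 2.3.** *For all small $a>0$, the spectrum of $\Phi$ on $L^2_a$ lies in a disc of radius less than one about the origin, except for the eigenvalue $1$. This eigenvalue has algebraic and geometric multiplicity two, with eigenfunctions $\bar u_x(\cdot,0)$ and $\bar u_t(\cdot,0)$.*

By parabolic regularity, $\bar u$ and its first and second derivatives in $(x,t)$ are bounded. The following property of the profile is due to Sandstede and Scheel [15]. We include a direct proof in Appendix A.

**Lemma 2.4.** *There is $\eta>0$ such that $|\bar u-\bar u^\pm|+|\mathcal D(\bar u-\bar u^\pm)|\le C{\rm e}^{-\eta|x|}$ for $\pm x\ge0$.*

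We fix $a\in(0,\eta)$ for which Hypothesis 2.3 applies. We also modify $f$ outside the unit neighborhood of the range of $\bar u$ so that it has compact support. Solutions are then global and are classical for $t>0$. We will show that $u$ stays in that neighborhood, so the modification is harmless.

## 3 Short-time bounds

For $\sigma\in\mathbb R$, consider the forced equation
$$u_t=Du_{xx}+\sigma u_x+f(u)+h.\tag{3.1}$$
Let $H(t)$ be the heat kernel of $\partial_t-(\max_jD_j)\partial_x^2-\sigma\partial_x$.

**Lemma 3.1.** *Let $V$ solve (3.1) with $h=0$, with $V$ and $V_x$ bounded. Let $V+w$ solve (3.1), with $w$ and $h$ bounded on bounded time intervals. Then, for $t>s$,*
$$|w(t)|\le C{\rm e}^{C(t-s)}\Big(H(t-s)*|w(s)|+\int_s^tH(t-r)*|h(r)|\,dr\Big).\tag{3.2}$$
*The same bound holds for the equation linearized about $V$. If the solutions are defined on $Q=[x-1,x+1]\times[t-1,t]$, then*
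$$|w_x(x,t)|+|w_{xx}(x,t)|\le C\sup_Q\big(|w|+|h|+|h_x|\big).\tag{3.3}$$

*Proof.* We have $w_t=Dw_{xx}+\sigma w_x+g$ with
$$|g|\le C|w|+|h|,\qquad|g_x|\le C(|w|+|w_x|)+|h_x|.$$
The kernel of ${\rm e}^{t(D\partial_x^2+\sigma\partial_x)}$ is bounded by $CH(t)$. Iterating Duhamel's formula and using $H(t)*H(s)=H(t+s)$ gives (3.2).

The interior gradient estimate for the heat equation bounds $w_x$ on a parabolic cylinder by the supremum of $|w|+|g|$ on a larger one. Applying it to $w$ and then to $w_x$ gives (3.3). ∎

In particular, the solution in Theorem 1.1 satisfies
$$|u(x,t)-\bar u(x,t)|\le C\varepsilon\exp\Big(Ct-\frac{x^2}{C(1+t)}\Big).\tag{3.4}$$

## 4 Convergence of the core

**Proposition 4.1.** *There are $\delta\in(0,1)$ and $b>0$ such that the following holds for small $\varepsilon$ and all $T\le\infty$. If $|u-\bar u|\le\delta$ for $0\le t<T$, then there is $p\in\mathbb R^2$ with $|p|\le C\varepsilon$ and*
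$$\sum_{j=0}^2|\partial_x^j(u-\bar u_p)(x,t)|\le C\varepsilon\,{\rm e}^{a|x|-bt},\qquad2\le t<T.\tag{4.1}$$

*Proof.* Write the spectral projection of $\Phi$ for the eigenvalue $1$ as
$$\Pi w=-\pi_1(w)\bar u_x(\cdot,0)-\pi_2(w)\bar u_t(\cdot,0),$$
where $\pi=(\pi_1,\pi_2)$ is bounded on $L^2_a$. Choose $m$ with $\|(1-\Pi)\Phi^m\|\le1/4$, and let $\tau$ be the length of $m$ periods. Starting from $p^0=0$, define
$$w_j=(u-\bar u_{p^j})(j\tau),\qquad\tilde w_j=(u-\bar u_{p^j})((j+1)\tau),\qquad p^{j+1}=p^j+\pi(\tilde w_j).$$

Suppose that $|p^j|\le\delta$ and $(j+1)\tau<T$. The function $w=u-\bar u_{p^j}$ solves the linearization about $\bar u$ up to a term bounded pointwise by $C\delta|w|$. By (3.2), $\|w(t)\|_a\le C\|w_j\|_a$ for $j\tau\le t\le(j+1)\tau$. Duhamel's formula therefore gives, in $L^2_a$,
$$\tilde w_j=\Phi^mw_j+O(\delta\|w_j\|_a),\qquad|p^{j+1}-p^j|\le C\|w_j\|_a.$$
If also $|p^{j+1}|\le\delta$, Taylor's formula and $L^\infty\subset L^2_a$ give
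$$(\bar u_{p^{j+1}}-\bar u_{p^j})((j+1)\tau)=\Pi\tilde w_j+O(\delta\|w_j\|_a).$$
Subtracting, we obtain $w_{j+1}=(1-\Pi)\Phi^mw_j+O(\delta\|w_j\|_a)$. Fix $\delta$ so small that this implies $\|w_{j+1}\|_a\le\frac12\|w_j\|_a$. For small $\varepsilon$, induction shows that $\|w_j\|_a\le C\varepsilon2^{-j}$ and $|p^j|\le C\varepsilon\le\delta$ whenever $j\tau<T$.

Let $p$ be the last of these $p^j$, or their limit if $T=\infty$. Then $|p-p^j|\le C\varepsilon2^{-j}$. With $b=\tau^{-1}\log2$, it follows that
$$\|(u-\bar u_p)(t)\|_a\le C\varepsilon{\rm e}^{-bt},\qquad 0\le t<T.$$
Now (3.2) on $[t-1,t]$ and the Cauchy–Schwarz inequality give $|u-\bar u_p|\le C\varepsilon{\rm e}^{a|x|-bt}$ for $t\ge1$. Finally, (3.3) gives (4.1). ∎

## 5 Linear bounds for wave trains

In §§5–6 we consider either one of the two wave trains and omit the index $\pm$. We use the coordinate $y=x-t/k$ and set
$$\ell=2\pi/|k|,\qquad\sigma=c_{\rm d}+1/k,\qquad\gamma=c-1/k,\qquad L=D\partial_y^2+\sigma\partial_y+f_u(U).$$

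### 5.1 Weights

With $z=y-\gamma t$ and a small parameter $\mu>0$, define for $t\ge0$
$$\rho=\sqrt{z^2+t^2}-t,\qquad W(y,t)={\rm e}^{-\mu\rho},\qquad\Theta(y,t)=(1+t)^{-1/2}W(y,t).$$
The functions $\log W$ and $\log\Theta$ are globally Lipschitz, so bounded shifts in $(y,t)$ change the weights only by bounded factors. We also have
$$\frac{z^2}{|z|+2t}\le\rho\le\min\Big\{|z|,\frac{z^2}{2t}\Big\},\qquad\text{hence}\qquad\int W(y,t)\,dy\le C(1+t)^{1/2}.\tag{5.1}$$
The triangle inequality in $\mathbb R^2$ gives
$$W(y-y',t-s)\,W(y',s)\le W(y,t).\tag{5.2}$$
Since $\rho$ is even and convex in $z$ and vanishes at $z=0$, it is increasing and superadditive in $|z|$. With (5.1), this yields
$$\Big|\int_y^{\pm\infty}\Theta(y',t)\,dy'\Big|\le CW(y,t)\qquad\text{for }\pm z\ge0.\tag{5.3}$$
Finally, we use (5.2) on one factor of $W$ from each square below, and (5.1) on the remaining factors:
$$\int_0^t\Theta(t-s)^2*\Theta(s)^2\,ds\le CW(t)\int_0^t\frac{\min\{1+s,1+t-s\}^{1/2}}{(1+t-s)(1+s)}\,ds\le C\Theta(t).\tag{5.4}$$

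### 5.2 Decomposition of the semigroup

Let $q$ be the periodic adjoint null function of $L_0$, normalized by $\int_0^\ell\langle q,U'\rangle=\ell$. For bounded $g$, put
$$\Lambda g(y)=\frac1\ell\int_y^{y+\ell}\langle q,g\rangle,\qquad g^\sharp(y)=\sup_{[y,y+\ell]}|g|,\qquad\Gamma(y,t)=\frac{{\rm e}^{-(y-\gamma t)^2/4dt}}{\sqrt{4\pi dt}},$$
$$E(t)g=\chi(t)\,\Gamma(t)*\Lambda g,\qquad R(t)g={\rm e}^{tL}g-U'E(t)g.$$
Since $\Lambda U'=1$ and $LU'=0$, we have the exact identities
$$E(t)U'=\chi(t),\qquad R(t)U'=(1-\chi(t))U'.\tag{5.5}$$
We write $\partial=(\partial_t,\partial_y,\partial_y^2)$.

**Proposition 5.1.** *For all sufficiently small $\mu>0$, all bounded $g$ and all $t\ge0$,*
$$|R(t)g|+|\partial E(t)g|\le C\,\Theta(t)^2*g^\sharp.$$

*Proof.* By (5.1), $|\partial(\chi\Gamma)|\le C\Theta^2$ for small $\mu$. This proves the bound on $\partial E$. The bound on $R$ for $t\le1$ follows from (3.2). Also, $\Gamma\le C\Theta^2$ for $1\le t\le2$.

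Let $g^{y'}$ be $g$ times the indicator of $[y',y'+\ell)$, so that $g=\ell^{-1}\int g^{y'}dy'$. It remains to show that, for $t\ge1$,
$$\big|({\rm e}^{tL}g^{y'})(y)-\ell\,\Gamma(y-y',t)\Lambda g(y')U'(y)\big|\le C\Theta(y-y',t)^2g^\sharp(y').\tag{5.6}$$
By linearity, assume that $g^\sharp(y')\le1$.

For $\xi=\xi_1+i\xi_2$, let $g_\xi$ be the periodic extension of ${\rm e}^{-i\xi(y-y')}g(y)$ from $[y',y'+\ell)$. For every fixed $\xi_2$,
$$({\rm e}^{tL}g^{y'})(y)=\frac\ell{2\pi}\int_{-\pi/\ell}^{\pi/\ell}{\rm e}^{i\xi(y-y')}({\rm e}^{tL_\xi}g_\xi)(y)\,d\xi_1.\tag{5.7}$$
Indeed, at $t=0$ this is the orthogonality of the functions ${\rm e}^{i\xi_1j\ell}$, $j\in\mathbb Z$, and the integrand solves the linear equation. Likewise,
$$\Gamma(y-y',t)=\frac1{2\pi}\int_{\mathbb R}{\rm e}^{i\xi(y-y')}\hat\Gamma\,d\xi_1,\qquad\hat\Gamma={\rm e}^{(-i\gamma\xi-d\xi^2)t}.\tag{5.8}$$

The $L_\xi$ form an analytic family of sectorial operators with compact resolvent and domain $H^2\subset L^\infty$. By Hypothesis 2.2 and perturbation theory, for each small $r>0$ there are $\kappa,\nu>0$ such that, for $|\xi_2|\le\nu$ and $t\ge1$,
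$${\rm e}^{tL_\xi}=\begin{cases}{\rm e}^{\lambda(\xi)t}P_\xi+O({\rm e}^{-\kappa t}),&|\xi_1|\le r,\\O({\rm e}^{-\kappa t}),&r\le|\xi_1|\le\pi/\ell,\end{cases}$$
as operators from $L^2$ to $L^\infty$. Here $P_\xi$ is the analytic eigenprojection, and $P_\xi g_\xi=\Lambda g(y')U'+O(|\xi|)$. For $|\xi_1|\le r$, with $r$ and $\nu$ small, the expansion of $\lambda$ gives
$$\big|{\rm e}^{\lambda(\xi)t}P_\xi g_\xi-\hat\Gamma\Lambda g(y')U'\big|\le C(|\xi|+t|\xi|^3){\rm e}^{d|\xi|^2t/2}|\hat\Gamma|\le Ct^{-1/2}{\rm e}^{3d|\xi|^2t/4}|\hat\Gamma|.$$
For small $\kappa'>0$, the right-hand side is at most
$$Ct^{-1/2}\exp\big((\gamma\xi_2-\kappa'\xi_1^2+2d\xi_2^2)t\big).$$
After decreasing $\kappa'$ and $\nu$, this expression also bounds ${\rm e}^{-\kappa t}$ for $|\xi_1|\le\pi/\ell$, and it bounds $|\hat\Gamma|$ for $|\xi_1|\ge r$.

Integrating in $\xi_1$ in (5.7) and (5.8), we bound the left-hand side of (5.6) by
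$$Ct^{-1}{\rm e}^{-\xi_2z+2d\xi_2^2t},\qquad z=y-y'-\gamma t.$$
We may assume that $\nu\le1/(4d)$. With $\xi_2=\nu z/\sqrt{z^2+t^2}$, the exponent is at most
$$-\frac{\nu z^2}{2\sqrt{z^2+t^2}}\le-\frac\nu2\rho(y-y',t).$$
This proves (5.6) for $\mu\le\nu/4$. ∎

## 6 Nonlinear stability of forced wave trains

**Proposition 6.1.** *Given $\beta>0$ and a sufficiently small $\mu>0$, the following holds for small $\varepsilon$, uniformly in $0<T\le\infty$. Let $|\alpha_\pm|\le\varepsilon$, and let $u(y,t)$ be a bounded classical solution of (3.1) for $-1\le t<T$, with*
$$|h|+|h_y|\le\varepsilon{\rm e}^{-\beta(|y|+t)},\qquad|u(y,-1)-U(y-\alpha_\pm)|\le\varepsilon{\rm e}^{-\beta|y|}\quad(\pm y\ge0).$$
*Then there is a smooth function $\psi$ such that, for $0\le t<T$,*
$$|u(y,t)-U(y-\psi(y,t))|+|\partial\psi|\le C\varepsilon\Theta,\qquad|\psi-\alpha_\pm|\le C\varepsilon W\quad(\pm(y-\gamma t)\ge0).$$

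All statements in this section are restricted to $t<T$. We set $\Theta(y,t)=\Theta(y,0)$ for $t<0$. We take $\mu$ so small that Proposition 5.1 holds and ${\rm e}^{-\beta(|y|+t)}\le C\Theta^2$. For a phase $\psi$ to be chosen, define
$$v(y,t)=u(y+\psi(y,t),t)-U(y),\qquad N=(\partial_t-L)(v-\psi U').$$

**Lemma 6.2.** *If $S:=|v|+|v_y|+|v_{yy}|+|\partial\psi|\le1/2$, then $|N|\le CS^2+|h(y+\psi,t)|$.*

*Proof.* With $J=(1+\psi_y)^{-1}$, the chain rule gives
$$v_t=DJ^2(U''+v_{yy})+\big((\sigma+\psi_t)J-DJ^3\psi_{yy}\big)(U'+v_y)+f(U+v)+h(y+\psi,t).$$
The terms of order zero in $(v,\psi)$ cancel because $DU''+\sigma U'+f(U)=0$. The linear terms are
$$Lv+(\psi_t-\sigma\psi_y)U'-D(2\psi_yU''+\psi_{yy}U').$$
Since $LU'=0$, they equal $Lv+(\partial_t-L)(\psi U')$. ∎

The next lemma controls the derivatives in $S$. We freeze the phase at the point of observation, which makes the equation semilinear again.

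**Lemma 6.3.** *Let $j\ge0$ be an integer and $\varepsilon\le A\le1$. Suppose that $|\psi|\le1$ and $|\partial\psi|\le A\Theta$ for $j-1\le t\le j+1$, and that $|v|\le A\Theta$ at $t=j-1$. Then*
$$|v|+|v_y|+|v_{yy}|+|u(y,t)-U(y-\psi(y,t))|\le CA\Theta,\qquad j\le t\le j+1.$$

*Proof.* Fix $(y_0,t_0)$ with $t_0\in[j,j+1]$, and put
$$\alpha=\psi(y_0,t_0),\qquad\Theta_0=\Theta(y_0,t_0),\qquad w(y,t)=u(y+\alpha,t)-U(y).$$
Given $y$, choose $y'$ with $y'+\psi(y',j-1)=y+\alpha$. Then $|y'-y|\le2$ and $w(y,j-1)=v(y',j-1)+U(y')-U(y)$. Since $\log\Theta$ is Lipschitz,
$$|w(y,j-1)|\le|v(y',j-1)|+C|\psi(y',j-1)-\psi(y_0,t_0)|\le CA\Theta_0{\rm e}^{C|y-y_0|}.$$
The same bound holds for $|h|+|h_y|$ on $[j-1,t_0]$.

Lemma 3.1 with $V=U$ now gives $|w|\le CA\Theta_0$ on $[y_0-1,y_0+1]\times[t_0-1,t_0]$, and $|w_y|+|w_{yy}|\le CA\Theta_0$ at $(y_0,t_0)$. At that point, $v=w$ and
$$v_y=(1+\psi_y)(U'+w_y)-U',\qquad v_{yy}=(1+\psi_y)^2(U''+w_{yy})+\psi_{yy}(U'+w_y)-U''.$$
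Finally, $u(y_0,t_0)-U(y_0-\alpha)=w(y_0-\alpha,t_0)$. ∎

*Proof of Proposition 6.1.* Set $\psi=\psi_0:=\alpha_-+(\alpha_+-\alpha_-)\chi(y)$ for $t\le1$. The hypotheses of Lemma 6.3 hold with $j=0$ and $A=C\varepsilon$, so $|v(y,0)|\le C\varepsilon W(y,0)$. With $g=v(0)-\psi_0U'$, define
$$\psi(t)=(1-\chi(t))\psi_0-E(t)g-\int_0^tE(t-s)N(s)\,ds.\tag{6.1}$$
Since $E(t)=0$ for $t\le1$, the right-hand side involves $N$ only up to time $t-1$. Thus (6.1) defines a smooth $\psi$ explicitly on successive unit intervals, as long as $N$ is bounded.

Put $g_\pm=g+\alpha_\pm U'$. By (5.5) and Duhamel's formula for $v-\psi U'$, we have for either sign
$$\begin{aligned}\psi(t)-\alpha_\pm&=(1-\chi(t))(\psi_0-\alpha_\pm)-E(t)g_\pm-\int_0^tE(t-s)N(s)\,ds,\\v(t)&=(1-\chi(t))(\psi_0-\alpha_\pm)U'+R(t)g_\pm+\int_0^tR(t-s)N(s)\,ds.\end{aligned}\tag{6.2}$$
At the point $(y,t)$ we use the sign of $y-\gamma t$.

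Consider $y\ge\gamma t$; the other case is symmetric. In this region, the first terms on the right of (6.2) vanish outside a fixed bounded set. They and their derivatives are therefore $O(\varepsilon\Theta)$.

Next, $g_+^\sharp(y')\le C\varepsilon W(y',0)$ for $y'\ge0$, and $g_+^\sharp\le C\varepsilon$ everywhere. Using (5.2) for $y'\ge0$ and the monotonicity of $W$ for $y'\le0$, we find
$$W(y-y',t)\,g_+^\sharp(y')\le C\varepsilon W(y,t)\qquad\text{for all }y'.$$
Proposition 5.1 and (5.1) then give
$$|R(t)g_\pm|+|\partial E(t)g_\pm|\le C\varepsilon\Theta\qquad\text{for }\pm(y-\gamma t)\ge0.\tag{6.3}$$

Let $A=C_*\varepsilon$, with $C_*$ large. We prove by induction on $j\ge0$ that

- $\psi(\pm\infty,t)=\alpha_\pm$ and $|\partial\psi|\le A\Theta$ for $t\le j+1$;
- $|v|\le A\Theta$ at the times $t=-1,\dots,j-1$.

This holds for $j=0$. Assume it for some $j$. By (5.3), $|\psi|\le CA\le1$ for $t\le j+1$. Lemmas 6.3 and 6.2 give
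$$N^\sharp\le C(\varepsilon+A^2)\Theta^2,\qquad0\le t\le j+1.$$
We insert this into (6.2) and use (6.3), Proposition 5.1 and (5.4). The result is
$$|\partial\psi|\le C(\varepsilon+A^2)\Theta\quad(t\le j+2),\qquad|v|\le C(\varepsilon+A^2)\Theta\quad(0\le t\le j+1),$$
with $C$ independent of $j$ and $C_*$. The limits $\psi(\pm\infty,t)=\alpha_\pm$ follow from (6.2) by dominated convergence. Choosing $C_*\ge2C$ and then $\varepsilon$ small closes the induction.

The stated bounds now follow from Lemma 6.3 and (5.3). ∎

## 7 Nonlinear stability of the source

We now prove Theorem 1.1. Let $W_\pm,\Theta_\pm$ be the weights of §5.1 for the two wave trains, written in the variables $(x,t)$, so that $z=x-c_\pm t$. Let $\mathbf 1$ denote the indicator of the wake $\{c_-t<x<c_+t\}$.

### 7.1 Decoupling the far fields

Take $\delta$ from Proposition 4.1, and let $[0,T)$ be the maximal half-open interval on which $|u-\bar u|\le\delta$. By (3.4), $T>4$ for small $\varepsilon$. Take $p$ from Proposition 4.1, and set
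$$w=u-\bar u_p,\qquad u^\pm=\bar u^\pm_p+\chi(\pm x)\,w,\qquad s_\pm=p_1-p_2/k_\pm.$$
Note that $\bar u_p^\pm=U_\pm(x-t/k_\pm-s_\pm)$.

The function $u^+$ solves (1.1) with the forcing
$$h=\chi\,[f(\bar u_p+w)-f(\bar u_p)]-[f(\bar u^+_p+\chi w)-f(\bar u_p^+)]-D(2\chi'w_x+\chi''w)-c_{\rm d}\chi'w,$$
where $\chi=\chi(x)$. For $x\le1$ we have $h=0$. For $1\le x\le2$ we have $|h|+|h_x|\le C(|w|+|w_x|+|w_{xx}|)$. For $x\ge2$, with $\Delta=(\bar u-\bar u^+)_p$,
$$h=\int_0^1\!\!\int_0^1f_{uu}(\bar u_p^++r\Delta+sw)[\Delta,w]\,dr\,ds.$$
Since $f\in C^3$ and $w$ is bounded, Lemma 2.4 gives $|h|+|h_x|\le C{\rm e}^{-\eta x}(|w|+|w_x|)$ there. By (4.1),
$$|h|+|h_x|\le C\varepsilon{\rm e}^{-(\eta-a)|x|-bt},\qquad2\le t<T.$$

Now consider the time $t=2$. We have $u^+=\bar u_p^+$ for $x\le1$, and $u^+-\bar u^+=O(\varepsilon)$ everywhere. For $x\ge2$, (3.4) and Lemma 2.4 give
$$u^+-\bar u^+=(u-\bar u)+(\bar u-\bar u^+)-(\bar u-\bar u^+)_p=O(\varepsilon{\rm e}^{-\eta x}).$$

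Proposition 6.1 therefore applies in the variables $(x-t/k_+,\,t-3)$, with $\alpha_-=s_+$, $\alpha_+=0$, and $C\varepsilon$ in place of $\varepsilon$. The shift in time changes the weights only by bounded factors. The same argument applies to $u^-$, with $\alpha_-=0$ and $\alpha_+=s_-$. We obtain smooth functions $\psi^\pm$ such that, for $3\le t<T$ and $\pm x\ge0$,
$$|u^\pm-U_\pm(x-t/k_\pm-\psi^\pm)|+|\mathcal D\psi^\pm|\le C\varepsilon\Theta_\pm,\qquad|\psi^\pm-s_\pm\mathbf 1|\le C\varepsilon W_\pm.\tag{7.1}$$

In particular, $w=u^\pm-\bar u_p^\pm=O(\varepsilon)$ for $\pm x\ge2$. For $|x|\le2$, the same bound follows from (4.1). Together with (3.4), this shows that $|u-\bar u|\le C\varepsilon$ on $[0,T)$, with $C$ independent of $T$. If $C\varepsilon_0<\delta$, continuity in time forces $T=\infty$.

Thus $u$ is a global solution of the original equation, and (4.1) and (7.1) hold with $T=\infty$.

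### 7.2 Recovery of the space and time shifts

Below, $b>0$ is decreased finitely many times, and $M_0$ is chosen last.

**The shifts.** For $t\ge3$, define $\Psi^*=(\psi^*,\varphi^*)$ by
$$\varphi^*=p_2\,e/e_*,\qquad\psi^*=p_1+\sum_\pm\chi(\pm x)\big(\psi^\pm+\varphi^*/k_\pm-p_1\big).$$
The definition of $e$ gives
$$|e/e_*-\mathbf 1|\le C\sum_\pm{\rm e}^{-(x-c_\pm t)^2/4d_\pm t}\qquad(t>0).\tag{7.2}$$
For small $\mu$ and $t\ge3$, (5.1) bounds the right-hand side by $C(W_++W_-)$, and also gives $|\mathcal De|\le C(\Theta_++\Theta_-)$. Using (7.1) and $s_\pm+p_2/k_\pm=p_1$, we get
$$|\Psi^*-p\mathbf 1|\le C\varepsilon(W_++W_-).\tag{7.3}$$
Since $c_-<0<c_+$, there is a narrow cone about the $t$-axis in which $\mathbf 1=1$ and $W_\pm\le{\rm e}^{-bt}$. Outside this cone, ${\rm e}^{-\eta|x|}\le{\rm e}^{-bt}$. Hence
$${\rm e}^{-\eta|x|}|\Psi^*-p|\le C\varepsilon{\rm e}^{-bt}.\tag{7.4}$$

For $\pm x\ge2$, our choice of $\psi^*$ gives $\bar u^\pm_{\Psi^*}=U_\pm(x-t/k_\pm-\psi^\pm)$. Moreover,
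$$u-\bar u_{\Psi^*}=(u^\pm-\bar u^\pm_{\Psi^*})+\big[(\bar u-\bar u^\pm)_p-(\bar u-\bar u^\pm)_{\Psi^*}\big].$$
The first term is controlled by (7.1), and the second by Lemma 2.4 and (7.4). For $|x|\le2$, (4.1) and (7.4) give $u-\bar u_{\Psi^*}=O(\varepsilon{\rm e}^{-bt})$. On that strip, the terms in $\mathcal D\psi^*$ containing $\chi'$ are also $O(\varepsilon{\rm e}^{-bt})$, by (7.1) and (7.2). Altogether,
$$|u-\bar u_{\Psi^*}|+|\mathcal D\Psi^*|\le C\varepsilon\big(\Theta_++\Theta_-+{\rm e}^{-bt}\big),\qquad t\ge3.\tag{7.5}$$

**Gaussian bounds.** Fix $K\ge2\max|c_\pm|$ so large that (3.4) implies, for all large $M_0$,
$$|u-\bar u|\le C\varepsilon\theta\quad\text{on}\quad\Omega=\{t\le4\}\cup\{|x|\ge Kt\}.\tag{7.6}$$
This is possible because, for $t\ge4$ and $|x|\ge Kt$, half of the Gaussian exponent in (3.4) absorbs $(C+1)t$, while $|x-c_\pm t|\le2|x|$.

Let $\mathcal C=\{t\ge3,\ |x|\le2Kt\}$. On $\mathcal C$, the lower bound for $\rho$ in (5.1) shows that $\Theta_\pm\le C\theta$ for large $M_0$. Since $|x|/t$ is bounded there, also ${\rm e}^{-bt}\le C\theta$ on $\mathcal C$ for large $M_0$. Define
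$$\Psi=(\psi,\varphi)=\chi(t-2)\Big(1-\chi\Big(\frac{|x|}{Kt}\Big)\Big)\Psi^*.$$
The cutoff has bounded derivatives, vanishes outside $\mathcal C$, and equals one outside $\Omega$. We claim that, for all $t\ge0$,
$$|u-\bar u_\Psi|+|\mathcal D\Psi|\le C\varepsilon\theta,\qquad|\Psi-p\mathbf 1|\le C\varepsilon(1+t)^{1/2}\theta.\tag{7.7}$$

Outside $\Omega$, this follows from (7.5) and (7.3). On $\Omega\cap\mathcal C$, (7.3) gives $|\Psi^*|\le C\varepsilon{\rm e}^{-bt}\le C\varepsilon\theta$. With (7.5), this shows that $|\Psi|+|\mathcal D\Psi|\le C\varepsilon\theta$ on $\Omega$. The claim on $\Omega$ then follows from (7.6), because $\Omega$ meets the wake in a bounded set.

**Conclusion.** The bounds (1.3) follow from (7.7). So does (1.4), by (7.2), with $(\delta_\psi^\infty,\delta_\varphi^\infty)=p/e_*$.

For (1.2), let $X=(x,t)$ and $X'=X+\Psi(X)$. If $X\notin\mathcal C$, then $\Psi(X)=0$ and (7.7) is the desired bound. If $X\in\mathcal C$, then $\theta\le C\theta(X)$ on the unit ball about $X$, because $\log\theta$ has bounded gradient near $\mathcal C$. Hence
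$$|u(X')-\bar u(X)|\le|u(X')-\bar u(X'-\Psi(X'))|+C|\Psi(X')-\Psi(X)|\le C\varepsilon\theta(X).$$
This completes the proof of Theorem 1.1. ∎

## 8 Discussion

The estimates (7.7) also give the convergence statement of [5, Corollary 1.2]. In any closed cone strictly inside the wake, $u-\bar u_p=O(\varepsilon{\rm e}^{-bt})$. In any closed cone strictly outside it, $u-\bar u=O(\varepsilon{\rm e}^{-bt})$. The constants depend on the cone.

The argument separates the two spectral assumptions. Hypothesis 2.3 enters only in Proposition 4.1, while Proposition 6.1 concerns a single wave train and is indifferent to the sign of its group velocity. The Green's function expansion of [5, Theorem 1.3] is neither used nor reproved. Contact defects remain outside the scope of the method, since exponential weights do not open a spectral gap when the group velocities vanish.

## Appendix A. Proof of Lemma 2.4

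We treat $x\to+\infty$, omit the index $+$, and use the notation of §5. The other end is symmetric.

Regard $2\pi$-periodic functions of $t$ as functions of $x\in\mathbb R$ and $y=x-t/k\in\mathbb R/\ell\mathbb Z$. In these variables, the operator
$$\mathcal T=\partial_t-D\partial_x^2-c_{\rm d}\partial_x-f_u(U(x-t/k))$$
has coefficients independent of $x$. Its Fourier symbol in $x$ is $i\xi/k-L_\xi$.

The operators $L_{\xi+k}$ and $L_\xi$ are unitarily equivalent. By Hypothesis 2.2, the symbol is therefore invertible for real $\xi\ne0$. By sectoriality, its inverse is uniformly bounded for $|\operatorname{Im}\xi|\le1$ and $|\operatorname{Re}\xi|$ large. Near $\xi=0$, its critical eigenvalue is $ic\xi+O(\xi^2)$, with $c\ne0$. Thus, on a strip $|\operatorname{Im}\xi|\le2\eta$, the inverse equals $P_0/(ic\xi)$ plus a bounded analytic function.

Let $Y\subset Z$ be the spaces with norms $\|{\rm e}^{\eta|x|}w\|_{L^2}$ and $\|{\rm e}^{-\eta x}w\|_{L^2}$, respectively. The Plancherel and Paley–Wiener theorems give the following.

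1. If $w,\mathcal Tw\in Z$, then $\|w\|_Z\le C\|\mathcal Tw\|_Z$.
2. If $g\in Y$ and $P_0\hat g(0)=0$, then $g=\mathcal Tw$ for some $w$ with $\|w\|_Y\le C\|g\|_Y$.

Let $B$ equal $f_u(\bar u)-f_u(U)$ for $x\ge x_0$ and zero otherwise. For large $x_0$, $B$ is uniformly small. By a Neumann series argument, $\mathcal T-B$ is then injective on $Z$, and its range on $Y$ has codimension at most one.

The functions $\chi(x-x_0)\bar u_x$ and $\chi(x-x_0)\bar u_t$ belong to $Z$. Their images under $\mathcal T-B$ have compact support in $x$, so some nontrivial combination of these images is also the image of an element of $Y$. By injectivity,
$$\chi(x-x_0)(a_1\bar u_x+a_2\bar u_t)\in Y,\qquad(a_1,a_2)\ne0.$$
Since $\bar u$ has bounded second derivatives, Hypothesis 2.1 shows that $a_1\bar u_x+a_2\bar u_t-(a_1-a_2/k)U'\to0$ uniformly as $x\to\infty$. This forces $a_2=ka_1$.

Now $\bar u_x+k\bar u_t$ is the $x$-derivative of $\bar u$ at fixed $y$. Integrating it from $x=\infty$ gives
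$$\|(\bar u-\bar u^+)(x,\cdot)\|_{L^2(0,2\pi)}\le C{\rm e}^{-\eta x},\qquad x\ge0.$$
Interpolation with the bounded second derivatives proves the lemma, with a smaller $\eta$. ∎
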